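\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\tO}{\widetilde O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dist}{dist}

\title{An Exact Distance Oracle of Size $O(n^{3/2+\eps})$\\ for Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the unweighted intersection graph of any $n$ disks in the plane, of arbitrary radii, has an exact distance oracle with $O(n^{3/2+\eps})$ storage and polylogarithmic query time. The best previous storage bound was $\tO(n^{2-1/17})$, even for unit disks.
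\end{abstract}

\section{Introduction}

\subparagraph{Background.}
A \emph{disk graph} has a set of $n$ disks in the plane as its vertices, and two disks are adjacent if they intersect. Such a graph is described by $3n$ numbers, although it can have $\Theta(n^2)$ edges. We ask how compactly its shortest-path metric can be stored if distances must remain quickly accessible. A data structure for this task is called a \emph{distance oracle}.

For unit disks and approximate Euclidean-weighted distances, the answer is now known. Gao and Zhang~\cite{GZ} introduced well-separated pair decompositions (WSPDs) for this metric. De Berg, Gudmundsson, and Wong~\cite{BGW} recently reduced their size to linear and deduced a $(1+\eps)$-approximate oracle of linear size; see also Gao~\cite{Gao}. This approach is inherently approximate. It also fails for arbitrary radii, since a star is a disk graph and has no WSPD of subquadratic size.

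We study \emph{exact} distances in disk graphs with \emph{arbitrary} radii, where $\dist(u,v)$ is the number of edges on a shortest path. For planar graphs, exact oracles with fast queries went from $O(n^{5/3})$ storage~\cite{CDW} to $O(n^{3/2})$~\cite{GMWW} and then to almost linear storage~\cite{CGMW}. For disk graphs the bounds have stayed close to quadratic. Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng~\cite{CCGKLZ} gave the first subquadratic exact oracles. Their result on graphs of bounded VC-dimension yields\footnote{The notation $\tO(\cdot)$ hides factors polylogarithmic in $n$. We work in the real RAM model, where basic operations on circles take constant time, and we measure storage in words.} $\tO(n^{2-1/17})$ storage for disk graphs, and for unit disks they achieve $n^{2-1/20+o(1)}$ storage and construction time. Bae et al.~\cite{Bae} achieve $\tO(n^{2-1/24})$ storage and construction time for arbitrary radii.

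Allowing a constant additive error gives $O(n^{2-1/13})$ storage with constant query time~\cite{BJL}, or $\tO(n^{3/2})$ storage with $\tO(\sqrt n)$ query time~\cite{FKLL}. Both results hold for larger graph classes.

\subparagraph{Our result and techniques.}
We lower the exponent for exact distances from $2-1/17$ to $3/2+\eps$.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, the intersection graph of any $n$ given disks has an exact distance oracle with $O(n^{3/2+\eps})$ storage and $\log^{O(1)}n$ query time. The exponent of the logarithm does not depend on~$\eps$. The oracle can be constructed in expected polynomial time.
\end{theorem}

Range searching gives the same size bound for a biclique cover of just the \emph{edges} of a disk graph~\cite{AAEKS}. We do not know whether the exponent $3/2$ is optimal, and our construction time is not subquadratic.

We start from a circle that separates the graph and meets only $\tO(\sqrt n)$ cliques. Storing the distance from every vertex to every clique leaves two problems: the query must find the right clique without trying all of them, and the answer may be off by one.

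For the first problem we show that any two distance functions, suitably defined on the circle, cross at most twice. We then prove that for such functions a minimum can be located with a few table lookups (Sections~\ref{sec:prelim} and~\ref{sec:reduction}).

The second problem is harder. Let $C$ be a clique of $m$ disks, and let $A_u$ be the set of disks of $C$ that are nearest to $u$ in the graph. The missing bit is whether $A_u$ and $A_v$ intersect. Writing these sets down takes $nm$ bits, whereas we can afford about $n\sqrt m$ words. Our main technical contribution is a bound showing that the relevant parts of these sets can be assembled from $\tO(n\sqrt m)$ shared pieces (Section~\ref{sec:cover}). Roughly speaking, either many vertices touch many disks in the same places, and can share them, or they touch the disks in opposite cyclic orders, which limits the number of contacts. Section~\ref{sec:clique} turns this bound into a data structure.

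\subparagraph{Ideas from earlier work.}
Our separator is a variant of the clique-based separator of De Berg et al.~\cite{BBKMZ}, proved with a random circle as in~\cite{HP}. The analysis of two crossing edges is standard; see for example~\cite{CGL}. Lemma~\ref{lem:reverse} adapts the signed counting argument of Marcus and Tardos~\cite{MT} for intersection-reverse sequences so that it allows exceptions. Covering greedily by densest subgraphs is the method used for 2-hop labels by Cohen et al.~\cite{CHKZ}. Isolation by sampling goes back to Valiant and Vazirani~\cite{VV}, and our use of reference functions is in the spirit of the inference dimension of Kane et al.~\cite{KLMZ}.

\section{Preliminaries}\label{sec:prelim}

After slightly enlarging and then perturbing the disks, we may assume that all radii are positive, that intersecting disks have intersecting interiors, and that the centres are distinct with no three collinear. We fix $\eta:=\eps/20$. Hidden constant factors may depend on~$\eta$, but exponents of logarithms do not.

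\subsection{Shortest paths that do not cross}

Let $\Omega$ be the plane, or the closed inside or outside of a circle. Write $|xy|_\Omega$ for the length of a shortest curve from $x$ to $y$ in~$\Omega$. In a \emph{generalised disk graph} in $\Omega$, every vertex $p$ has a centre $\bar p\in\Omega$ and a real radius~$r_p$, which may be negative. Distinct vertices $p,q$ are adjacent if $|\bar p\bar q|_\Omega\leq r_p+r_q$. We draw every edge as a shortest curve in~$\Omega$.

\begin{lemma}\label{lem:noncrossing}
In a generalised disk graph, edges from different components have disjoint drawings. Moreover, let $u\neq s$ and $u'\neq s'$ be vertices of one component such that, for some integer~$\lambda$,
\[
\dist(u,s)-\dist(u',s)<\lambda<\dist(u,s')-\dist(u',s').
\]
Then any shortest path from $u$ to $s$ and any shortest path from $u'$ to $s'$ have disjoint drawings.
\end{lemma}
\begin{proof}
Suppose that two edges $ab$ and $a'b'$ with four distinct endpoints share a point. By the triangle inequality,
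\[
|\bar a\bar b'|_\Omega+|\bar a'\bar b|_\Omega\leq|\bar a\bar b|_\Omega+|\bar a'\bar b'|_\Omega\leq r_a+r_b+r_{a'}+r_{b'}.
\]
Hence $ab'$ or $a'b$ is an edge. In the same way, $aa'$ or $bb'$ is an edge. This proves the first statement.

Now define $\delta(p):=\dist(u,p)-\dist(u',p)-\lambda$. Every vertex $p$ of the first path has $\delta(p)\leq\delta(s)\leq-1$, and every vertex $p$ of the second has $\delta(p)\geq\delta(s')\geq1$. So the paths share no vertex. Suppose that an edge $ab$ of the first path meets an edge $a'b'$ of the second, where $a$ precedes $b$ and $a'$ precedes~$b'$. By symmetry, assume that $ab'$ is an edge. Then $\dist(u,b')\leq\dist(u,b)$. Since $aa'$ or $bb'$ is an edge, we have $\dist(a',b)\leq2$, and so $\dist(u',b)\leq\dist(u',b')+1$. Thus $\delta(b')\leq\delta(b)+1\leq0$, a contradiction.
\end{proof}

\subsection{Functions with few crossings}

We consider families of $n^{O(1)}$ real functions on a linearly ordered set of $n^{O(1)}$ \emph{columns}. An \emph{interval} is a set of consecutive columns. Closing the order into a cycle, we also speak of \emph{arcs}.

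Two functions $h,h'$ \emph{alternate} if there are four columns at which, in order, $h-h'$ is alternately positive and negative, starting with either sign. If they do not alternate, then the sets $\{h<h'\}$ and $\{h>h'\}$ lie in complementary arcs. In particular, the columns can be split into at most three intervals on each of which $h\leq h'$ or $h\geq h'$.

\begin{definition}
A family is \emph{$t$-crossing} if, for any two members $h,h'$ and any integer~$\lambda$, the columns can be split into at most $t+1$ intervals on each of which $h\leq h'+\lambda$ or $h\geq h'+\lambda$.
\end{definition}

Throughout, $t$ is an absolute constant. For functions with values in $[0,1)$, only $\lambda=0$ needs to be checked. We also use the following standard bound.

\begin{fact}[Davenport--Schinzel sequences~\cite{SA}]\label{fact:ds}
A sequence over $k$ symbols with no two equal neighbours and no subsequence $a,b,a,b$ with $a\neq b$ has length at most~$2k$.
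\end{fact}

\begin{lemma}[Domination]\label{lem:domination}
Let $\F$ be $t$-crossing, and fix $k$ disjoint intervals. There is a set $Y\subseteq\F$ of size $O(\log n)$ such that, for every $h\in\F$, some $y\in Y$ satisfies $y\leq h$ on at least $(k-t)/2$ of the intervals.
\end{lemma}
\begin{proof}
Any two functions are comparable on at least $k-t$ of the intervals, so one of them dominates the other in the stated sense. Hence some function dominates at least half of the family, counting itself. Add it to~$Y$, remove the functions it dominates, and repeat.
\end{proof}

Given intervals $I_1,I_2,\ldots$, we write $\mu_i(h,y):=\min_{x\in I_i}\lfloor h(x)-y(x)\rfloor$. Note that $\mu_i(h,z)+\mu_i(z,y)\leq\mu_i(h,y)$. The next lemma provides short lists of functions $z$ that certify a lower bound on~$\mu_i(h,y)$.

\begin{lemma}[Hubs]\label{lem:hubs}
Let $\F$ be $t$-crossing, and let $I_1,\ldots,I_k$ be disjoint intervals, where $k=3t+1$. There are lists $Z(h)\subseteq\F$ of size $\tO(1)$ with the following property. For all $h,y\in\F$, there are $z\in Z(h)\cap Z(y)$ and an index $i$ such that
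\[
\mu_i(h,z)+\mu_i(z,y)\geq\min_j\mu_j(h,y).
\]
\end{lemma}
\begin{proof}
Let $\sigma_j(h)$ be the average of $h$ on~$I_j$. Let $\F'$ consist of those integer shifts $h'$ of members of $\F$ that have $\sigma_j(h')\in(-1,1)$ for some~$j$. Each member has at most $2k$ such shifts. Consider the pairs $(h',y')\in\F'\times\F'$ with $\sigma_j(h')\geq\sigma_j(y')$ for all~$j$. A $k$-dimensional range tree writes this set of pairs as a union of products $H\times H'$, where each function occurs in $O(\log^k n)$ products. For each product, apply Lemma~\ref{lem:domination} to~$H$. If a shift of $h$ occurs in $H$ or~$H'$, then add the resulting dominating functions, unshifted, to~$Z(h)$.

Given $h$ and $y$, choose $j$ to minimise $\sigma_j(h)-\sigma_j(y)$, and let $\lambda$ be the floor of this minimum. Then $\lambda\geq\min_i\mu_i(h,y)$. The functions $h':=h-\lfloor\sigma_j(h)\rfloor$ and $y':=y+\lambda-\lfloor\sigma_j(h)\rfloor$ belong to~$\F'$, and $(h',y')$ lies in one of the products $H\times H'$. Some dominating function $z'\in H$ satisfies $z'\leq h'$ on at least $t+1$ intervals. On one of them, say~$I_i$, it is comparable with~$y'$. Since $\sigma_i(z')\geq\sigma_i(y')$, we have $y'\leq z'\leq h'$ on~$I_i$. Undoing the shifts gives $\mu_i(h,z)+\mu_i(z,y)\geq\lambda$.
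\end{proof}

\begin{lemma}[Elimination]\label{lem:elimination}
Let the columns be split into at most $\Delta$ intervals, called \emph{parts}. Let $\B$ be $t$-crossing and let $\A$ be an arbitrary family. We can store $\tO(\Delta^{7t+4})$ words per function so that, given $a\in\A$ and $b\in\B$, we find in $\tO(1)$ time at most $7t+3$ parts, one of which contains a minimiser of $\lfloor b-a\rfloor$.
\end{lemma}
\begin{proof}
We first show how to discard one of $7t+4$ fixed disjoint intervals without changing the minimum over their union. Apply Lemma~\ref{lem:hubs} to $\B$ and each choice of $3t+1$ of the intervals, and let $Z(b)$ be the union of the lists of~$b$. For $a\in\A$, let $\B_a$ contain the functions $b$ for which $\min_i\mu_i(b,a)$ is attained by only one index, and put $\hat b:=b-\min_i\mu_i(b,a)$. Apply Lemma~\ref{lem:domination} to $\{\hat b:b\in\B_a\}$, and let $Y_a\subseteq\B_a$ be the corresponding set.

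For all indices $i$, we store $\mu_i(b,z)$ with~$b$ for every $z\in Z(b)$, and we store $\mu_i(z,a)$ with~$a$ for every $z\in\bigcup_{y\in Y_a}Z(y)$. A query considers the pairs $(z,i)$ stored on both sides, takes one that maximises $\mu_i(b,z)+\mu_i(z,a)$, and discards~$I_i$. If there is no such pair, it discards any interval.

If $b\notin\B_a$, then every choice is safe. Otherwise, some $y\in Y_a$ satisfies $\hat y\leq\hat b$ on $3t+2$ intervals, and $\mu_i(\hat y,a)\geq1$ holds on at least $3t+1$ of them. Lemma~\ref{lem:hubs} gives a stored pair $(z,i)$, with $I_i$ among the latter intervals, such that $\mu_i(\hat b,z)+\mu_i(z,\hat y)\geq0$. Hence $\mu_i(\hat b,z)+\mu_i(z,a)\geq1$. The maximising pair satisfies this inequality too, so the discarded interval does not attain the minimum.

Now build a balanced binary tree on the parts, and call the intervals given by its fewer than $2\Delta$ nodes \emph{groups}. Store the above information for every $7t+4$ disjoint groups. A query maintains a set of disjoint groups whose union contains a minimiser, starting with the root. In each of $O(\log\Delta)$ rounds, it replaces every non-leaf group by its two children and then discards groups until at most $7t+3$ remain.
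\end{proof}

\section{The reduction to a single clique}\label{sec:reduction}

Let $G$ be a connected disk graph on $n$ vertices. A \emph{stabbed clique} is a set of disks with a common interior point. In this section we derive Theorem~\ref{thm:main} from the following result, which is proved in Section~\ref{sec:clique}.

\begin{theorem}\label{thm:clique}
For every stabbed clique $C$ of $G$, there is a data structure of size $\tO(n^{1+19\eta}\sqrt{|C|})$ that returns $\min_{w\in C}\bigl(\dist(u,w)+\dist(w,v)\bigr)$ in $\tO(1)$ time for any two vertices $u,v$.
\end{theorem}

\subsection{The separator}

\begin{lemma}\label{lem:separator}
If $n\geq100$, then there are a circle $\gamma$ and a set $\C$ of stabbed cliques such that
\begin{enumerate}[(i)]
\item each side of $\gamma$ contains at most $49n/50$ centres;
\item $\sum_{C\in\C}\sqrt{|C|}=O(\sqrt n\log n)$;
\item $\gamma$ can be cut into $O(\sqrt n\log n)$ connected \emph{sections} such that the disks meeting any one section are covered by $O(\log n)$ cliques of~$\C$.
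\end{enumerate}
Moreover, $\gamma$ avoids all centres and all crossings of edges, and it is not tangent to an edge.
\end{lemma}
\begin{proof}
Scale and translate so that the unit disk about the origin is a smallest disk containing at least $n/50$ centres. Let $\gamma$ be a concentric circle whose radius is uniformly random in $[1,2]$. The last statement then holds almost surely. The concentric disk $D$ of radius~2 is covered by 36 disks of radius~$1/2$, so it contains at most $36n/50$ centres. This gives~(i).

The disks of radius at least~1 that meet $D$ form $O(1)$ cliques stabbed by integer points, and we add these to~$\C$. For $1\leq i\leq\lceil\log_2(8n)\rceil$, assign each disk with radius in $[2^{-i},2^{1-i})$ to a point of $2^{-i}\mathbb Z^2$ nearest to its centre. The disks assigned to one point form a stabbed clique. They lie in the disk of radius $3\cdot2^{-i}$ about that point, which we call the \emph{halo}. We add the clique to $\C$ if $\gamma$ meets its halo.

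For fixed~$i$, only $O(4^i)$ halos meet~$D$, and each meets $\gamma$ with probability $O(2^{-i})$. By Cauchy--Schwarz, their expected contribution to the sum in~(ii) is $O(2^{-i}\sqrt{4^in})=O(\sqrt n)$. The remaining disks have radius below $1/(8n)$, so $\gamma$ misses all of them with probability at least~$3/4$. Hence, with constant probability, it misses them and (ii) holds. Every point lies in $O(\log n)$ halos, so cutting $\gamma$ at the boundaries of the halos of $\C$ gives~(iii).
\end{proof}

\subsection{Selecting the cliques}

\begin{lemma}\label{lem:select}
There is a data structure of size $\tO(n^{3/2+18\eta})$ that, given $u$ and $v$, returns $O(\log n)$ cliques of $\C$ in $\tO(1)$ time. If the drawing of some shortest path from $u$ to $v$ meets~$\gamma$, then some shortest path from $u$ to $v$ visits a returned clique.
\end{lemma}
\begin{proof}
We build one structure for each closed side $\Omega$ of~$\gamma$, and use the one with $\bar v\in\Omega$.

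\emph{Ports.} Consider an ordered edge $(b,a)$ of $G$ such that $\bar a\in\Omega$ and the segment from $\bar b$ to $\bar a$ meets~$\gamma$. We create a \emph{port}~$s$, whose centre $\bar s$ is the last point of this segment on~$\gamma$ and whose radius is $r_b-|\bar b\bar s|$, and we put $\pi(s):=b$. Distinct ports have distinct centres. Let $G_\Omega$ be the generalised disk graph in $\Omega$ on the ports and the disks centred in~$\Omega$, and put $\pi(p):=p$ for these disks. By the triangle inequality, $\pi$ maps adjacent vertices of $G_\Omega$ to equal or adjacent vertices of~$G$.

For a port $s$ in the component of~$v$, let $D_v(s)$ be its distance to $v$ in~$G_\Omega$. Then
\begin{equation}\label{eq:port}
\dist(u,v)\leq\dist(u,\pi(s))+D_v(s).
\end{equation}
If a shortest path from $u$ to $v$ meets~$\gamma$, then equality holds for the port of its last edge $(b,a)$ that meets~$\gamma$. Indeed, this port is adjacent to~$a$, and all later edges are edges of~$G_\Omega$.

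Conversely, suppose that equality holds for~$s$. Let $p$ be the vertex after $s$ on a shortest path to $v$ in~$G_\Omega$. Both $\pi(s)$ and $\pi(p)$ lie on a shortest path from $u$ to~$v$. If $r_s\geq0$, then the disk $\pi(s)$ contains~$\bar s$. Otherwise $|\bar s\bar p|\leq r_s+r_p<r_p$, so the disk $\pi(p)$ contains~$\bar s$. It therefore suffices to find $O(1)$ sections, one of which contains a port minimising the right-hand side of~\eqref{eq:port}.

\emph{Few crossings.} Fix a component of~$G_\Omega$. Its ports are our columns, ordered along $\gamma$ from the start of a section. The functions $D_v$ of the disks in this component form a 2-crossing family. Indeed, suppose that $D_v$ and $D_{v'}+\lambda$ alternate at $s_1,\ldots,s_4$. Lemma~\ref{lem:noncrossing} then gives two disjoint curves in~$\Omega$, one joining $\bar s_1$ to $\bar s_3$ and one joining $\bar s_2$ to~$\bar s_4$, which is impossible.

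\emph{The search.} If the component has ports in at most two sections, we return these sections. Otherwise, we build a balanced tree of degree $\lceil n^\eta\rceil$ on the sections containing its ports. At each internal node we apply Lemma~\ref{lem:elimination}, with the children as parts, the functions $D_v$ as~$\B$, and the functions $s\mapsto-\dist(u,\pi(s))$ of all vertices $u$ as~$\A$. The tree has constant depth, and a query continues into $O(1)$ children of each node it visits. So it reaches $O(1)$ sections in $\tO(1)$ time.

\emph{The size.} Each node uses $\tO(n^{1+18\eta})$ storage. Suppose that there are $q$ sections, and $k$ trees with $L\geq3k$ leaves in total. Pick one port for each leaf, and list the components of these ports in order along~$\gamma$. This sequence has no subsequence $a,b,a,b$, by Lemma~\ref{lem:noncrossing}, and equal neighbours must come from different sections. Fact~\ref{fact:ds} gives $L\leq2k+q\leq2L/3+q$. Hence $L\leq3q=\tO(\sqrt n)$.
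\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We treat each component separately, and store a table if it has fewer than 100 vertices. Otherwise we apply Lemmas~\ref{lem:separator} and~\ref{lem:select}, apply Theorem~\ref{thm:clique} to every $C\in\C$, and recurse on the subgraphs induced by the centres on either side of~$\gamma$. By Lemma~\ref{lem:separator}(ii), a subproblem with $n'$ vertices uses $\tO((n')^{3/2+19\eta})$ storage. There are $O(\log n)$ levels, and the subproblems on one level are disjoint. So the total storage is $O(n^{3/2+\eps})$.

A query visits the $O(\log n)$ connected subproblems that contain both $u$ and~$v$. In each, it reads the table or evaluates the cliques returned by Lemma~\ref{lem:select}. It reports the smallest value found, or $\infty$ if there is none. Every value is the length of a walk from $u$ to~$v$. A fixed shortest path stays inside a subproblem until it reaches a table or its drawing meets a separating circle, and there the query finds its length.

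Each step of the construction, here and below, is an enumeration of polynomially many objects, a densest-subgraph computation, or a random choice that succeeds with constant probability and can be checked in polynomial time. \qed

\section{The covering bound}\label{sec:cover}

This section is purely combinatorial. We first bound how much lists can overlap when their common symbols are mostly reversed, and then use the bound in a greedy covering argument.

\subsection{Reversed lists with exceptions}

\begin{lemma}\label{lem:reverse}
Let $L_1,\ldots,L_n$ be lists, each consisting of at most $n$ distinct symbols. For $i\neq j$, let $c_{ij}$ be the number of common symbols of $L_i$ and~$L_j$. Suppose that, after ignoring $e_{ij}$ of these symbols, the others occur in opposite cyclic orders in the two lists. Then
\[
\sum_{i\neq j}c_{ij}^2=\tO\Bigl(\sum_i|L_i|^2+\sum_{i\neq j}e_{ij}^2+\bigl|\{(i,j):c_{ij}>e_{ij}\}\bigr|\Bigr).
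\]
\end{lemma}
\begin{proof}
Halve every list repeatedly. This cuts it into \emph{windows} at levels $0,\ldots,H$, where $H=O(\log n)$ and the windows at level $H$ are singletons. Fix a level~$l$. For symbols $w<w'$ in some fixed order, let $s_i(w,w')$ be $0$ unless they share a window of~$L_i$. If they do, let it be $+1$ when $w$ comes first and $-1$ otherwise. Then
\begin{equation}\label{eq:squares}
0\leq\sum_{w<w'}\Bigl(\sum_i s_i(w,w')\Bigr)^2\leq\sum_i|L_i|^2+\sum_{i\neq j}Q_l(i,j),
\end{equation}
where $Q_l(i,j):=\sum_{w<w'}s_i(w,w')s_j(w,w')$.

Fix $i\neq j$, and write $c:=c_{ij}$ and $e:=e_{ij}$. Pairs involving an ignored symbol contribute at most $ec$ to $Q_l(i,j)$. The other common symbols read $XY$ in $L_i$ and $X^{\mathrm R}Y^{\mathrm R}$ in~$L_j$, for some strings $X,Y$, where $\mathrm R$ denotes reversal. A \emph{cell} consists of those of these symbols that lie in a given window of $L_i$ and a given window of~$L_j$. A cell with $p$ symbols from $X$ and $q$ from $Y$ contributes
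\[
pq-\binom p2-\binom q2=\frac{p+q}2-\frac{(p-q)^2}2.
\]

Call the cell \emph{pure} if $pq=0$. In each list, at most one window of a level contains symbols from both $X$ and~$Y$. So at most one cell per level is not pure. A cell splits into at most four cells at the next level, and all cells at level $H$ are pure. Hence the $c-e$ symbols are partitioned into at most $4H+1$ pure cells from various levels. By Cauchy--Schwarz,
\[
\sum_{l=0}^HQ_l(i,j)\leq(H+1)\Bigl(ec+\frac c2\Bigr)-\frac{(c-e)^2}{2(4H+1)}.
\]

Sum \eqref{eq:squares} over all levels and use $(c-e)^2\geq c^2-2ec$. For some $K=O(H^2)$ we obtain
\[
\sum_{i\neq j}c_{ij}^2\leq K\sum_i|L_i|^2+K\sum_{i\neq j}c_{ij}(e_{ij}+1).
\]
For the pairs with $c>0$, apply $Kc(e+1)\leq c^2/2+K^2(e+1)^2/2$. Since $(e+1)^2\leq4e^2$ unless $e=0$, the lemma follows.
\end{proof}

\subsection{Covering tame systems}

A \emph{system} consists of at most $n$ \emph{owners}, $m\leq n$ \emph{symbols}, and $n^{O(1)}$ \emph{items}. Each item has an owner and a symbol. It also has a set of owners that can \emph{serve} it, which includes its own. Two items \emph{clash} if they have the same symbol and different owners, and the owner of one can serve the other.

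A set $F$ of items is \emph{simple} if no two of them have both the same owner and the same symbol. For such a set, let $d_u$ be the number of items of the owner~$u$. Let $c_{uv}$ be the number of symbols common to the items of $u$ and~$v$, and let $e_{uv}$ be the number of clashes between their items.

\begin{definition}
A system is \emph{tame} if every simple set of items satisfies
\begin{equation}\label{eq:tame}
\sum_{u\neq v}c_{uv}^2=\tO\Bigl(\sum_ud_u^2+\sum_{u\neq v}e_{uv}^2+n^2\Bigr).
\end{equation}
A \emph{cover} consists of \emph{references} $(u,y)$, which are pairs of owners, and \emph{marks} $(y,w)$, which are pairs of an owner and a symbol. Every item, with owner $u$ and symbol~$w$, must have an owner $y$ that can serve it such that $(u,y)$ is a reference and $(y,w)$ is a mark.
\end{definition}

\begin{lemma}\label{lem:cover}
A tame system has a cover with $\tO(n\sqrt m)$ references and marks.
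\end{lemma}
\begin{proof}
\emph{The size of a simple set.} Let $F$ be simple and put $R:=n^2+\sum_{u\neq v}e_{uv}^2$. We claim that
\begin{equation}\label{eq:size}
|F|=\tO\bigl(m\sqrt n+\sqrt{mn}\,R^{1/4}\bigr).
\end{equation}
At the cost of a factor $O(\log n)$, we keep only the items of $n'$ owners whose values $d_u$ are within a factor of two. Let $E$ be the number of items kept, and assume that $E\geq2m$, since otherwise we are done. By convexity, $\sum c_{uv}\geq E^2/m-E\geq E^2/(2m)$. Hence $\sum c_{uv}^2\geq E^4/(2mn')^2$. Also $\sum d_u^2\leq2E^2/n'$. So \eqref{eq:tame} gives $E^4/(mn')^2=\tO(E^2/n'+R)$, which implies~\eqref{eq:size}.

\emph{One greedy step.} Let $\mathcal E\neq\emptyset$ be the set of items not yet covered. For each owner~$y$, define a bipartite multigraph $\Gamma_y$ between owners and symbols. Its edges are the items of $\mathcal E$ that $y$ can serve. Let $\tau\geq1/2$ be the largest ratio of edges to vertices in a subgraph of any~$\Gamma_y$. We show that
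\begin{equation}\label{eq:density}
|\mathcal E|=\tO(\tau n\sqrt m).
\end{equation}

At most $2\tau$ items of $\mathcal E$ have the same owner $u$ and the same symbol, because they are parallel edges of~$\Gamma_u$. Every subgraph of $\Gamma_y$ has a vertex of degree at most~$2\tau$. By repeatedly removing such a vertex, we assign each edge of $\Gamma_y$ to one of its endpoints so that every vertex receives at most $2\tau$ edges.

Sample the items of $\mathcal E$ independently with probability $1/(16\tau)$. Delete a sampled item with owner $y$ and symbol $w$ if another sampled item has the same owner and symbol, or if another sampled item is assigned to $w$ in~$\Gamma_y$. At most $4\tau$ items can cause this deletion. Thus the surviving set $F$ is simple, and $\mathbb E|F|\geq\frac34|\mathcal E|/(16\tau)$.

Suppose that surviving items of $u$ and $y$ clash because $y$ can serve the item of~$u$. That item is assigned to $u$ in~$\Gamma_y$, since otherwise the item of $y$ would have been deleted. Hence $e_{uy}$ is at most the sum of two binomial variables, each with mean at most~$1/8$. It follows that $\mathbb E[e_{uy}^2]=O(1)$ and $\mathbb E R=O(n^2)$. Taking expectations in~\eqref{eq:size}, and using Jensen's inequality and $m\leq n$, proves~\eqref{eq:density}.

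\emph{Completing the cover.} Take a subgraph of some $\Gamma_y$ with ratio~$\tau$. Add the reference $(u,y)$ for each of its owners~$u$, and the mark $(y,w)$ for each of its symbols~$w$. Each newly covered item costs $1/\tau=\tO(n\sqrt m/|\mathcal E|)$. Repeating this until no item remains costs $\tO(n\sqrt m)$ in total, since the harmonic sum is $O(\log n)$.
\end{proof}

We delete any reference or mark that is not used to cover an item.

\section{Distances through a clique}\label{sec:clique}

We now prove Theorem~\ref{thm:clique}. Let $C$ consist of $m$ disks with a common interior point~$o$. For a vertex~$u$, let $\ell_u:=\min_{w\in C}\dist(u,w)$, and let $A_u\subseteq C$ be the set of disks attaining this minimum. All other disks of $C$ are at distance $\ell_u+1$ from~$u$. The value we must return is therefore $\ell_u+\ell_v$ if $A_u\cap A_v\neq\emptyset$, and $\ell_u+\ell_v+1$ otherwise. We store the values~$\ell_u$, so it remains to test whether $A_u$ and $A_v$ intersect.

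\subsection{The view from the stabbing point}

For $u\notin C$, let $U_u$ be the union of the disks at distance less than $\ell_u$ from~$u$. Then $A_u$ consists of the disks of $C$ that meet~$U_u$. Consider the ray from $o$ in direction $x\in[0,2\pi)$. Let $\rho_w(x)$ be the distance at which it leaves the disk $w\in C$. Let $g_u(x)$ be the distance at which it first meets~$U_u$, or $\infty$ if it never does. We say that $w$ \emph{hits $u$ at $x$} if $\rho_w(x)>g_u(x)$. Thus $w\in A_u$ if and only if $w$ hits $u$ somewhere, and in that case it does so on an open set of directions.

\begin{lemma}\label{lem:radial}
No two functions $\rho_w$ alternate, and no two functions $g_u$ alternate.
\end{lemma}
\begin{proof}
The first statement holds because two circles meet at most twice. For the second, suppose that $g_u<g_v$ at $x_1,x_3$ and $g_v<g_u$ at $x_2,x_4$, where $x_1<x_2<x_3<x_4$. Neither function is identically zero, so $o\notin U_u\cup U_v$. Let $p_i$ be the first point of $U_u\cup U_v$ in direction~$x_i$, and add these four points to $G$ as disks of radius zero. The neighbours of each $p_i$ form a clique, so $p_i$ is not an interior vertex of any shortest path.

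For odd~$i$ we have $\dist(u,p_i)\leq\ell_u$ and $\dist(v,p_i)>\ell_v$. For even~$i$ the same holds with $u$ and $v$ exchanged. Apply Lemma~\ref{lem:noncrossing} with $\lambda=\ell_u-\ell_v$. It gives two disjoint simple curves, one from $p_1$ to $p_3$ inside $U_u$ and one from $p_2$ to $p_4$ inside~$U_v$. Close them with the segments~$op_i$. The resulting Jordan curves cross at $o$ and meet nowhere else, a contradiction.
\end{proof}

Choose disjoint sets $X_1,X_2$ of $O(nm)$ directions such that, whenever $w\in A_u$ and $u\notin C$, each set contains a direction at which $w$ hits~$u$. Our columns are $X_1\cup X_2$, padded to a power of two. We choose them generically, so that at each column the values $\rho_w$ differ from each other and from all values~$g_u$.

\subparagraph{Configurations.}
Build a perfect binary tree on the columns. A \emph{configuration} consists of sets $P\subseteq X_1$ and $Q\subseteq X_2$, a non-leaf depth of the tree, and a side (left or right). The nodes at this depth are called \emph{blocks}. The child of a block on the chosen side is its \emph{contact half}, and the other child is its \emph{output half}.

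We fix a configuration until Section~\ref{sec:finish}. For $v\notin C$ and a column $x$ in the output half of a block~$B$, define
\[
f_v(x):=\max\{\rho_w(x):\text{$w$ hits $v$ at a column of $Q$ in the contact half of $B$}\}.
\]
We put $f_v(x):=-1$ if there is no such~$w$, or if $x$ lies in a contact half. Note that $f_v(x)>g_u(x)$ implies $A_u\cap A_v\neq\emptyset$. Separating contacts from outputs is what keeps the number of crossings between the functions $f_v$ bounded.

For each pair of vertices outside~$C$, fix a \emph{$g$-partition} of the columns into at most three intervals. Each interval has one of the two vertices as its \emph{winner}, and the function $g$ of the winner is at most that of the other vertex on the whole interval. This is possible by Lemma~\ref{lem:radial}. A block is \emph{special} for the pair if it is not contained in one interval. There are at most two special blocks.

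\begin{lemma}\label{lem:fpartition}
For each pair $v,y\notin C$ there is an \emph{$f$-partition} of the columns into at most nine intervals, each with a winner whose function $f$ is at least that of the other vertex on the whole interval. A special block meets at most three intervals, and every other block meets one.
\end{lemma}
\begin{proof}
If $g_v\leq g_y$ on a block, then every disk that hits $y$ there also hits~$v$, and so $f_v\geq f_y$ on the block. The non-special blocks thus form at most three intervals of the required kind. It suffices to show that $f_v$ and $f_y$ do not alternate within a block.

By symmetry, let the contact half be on the left. Suppose that the functions alternate at $x_1<\cdots<x_4$, and let $w_i$ be the disk that gives the larger value at~$x_i$. At the columns of $Q$ in the contact half, $w_1$ and $w_3$ hit only one of the two vertices, while $w_2$ and $w_4$ hit only the other. Let $q_i$ be a column of such a hit by~$w_i$. For $i=1,2,3$, we have $\rho_{w_i}>\rho_{w_{i+1}}$ at $q_i$ and~$x_i$, and the opposite inequality at $q_{i+1}$ and~$x_{i+1}$. These two functions do not alternate, so $q_{i+1}<q_i$. But then $g_v$ and $g_y$ alternate at $q_4<q_3<q_2<q_1$, a contradiction.
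\end{proof}

Whenever we apply a lemma about $t$-crossing families, we replace the values of all functions $f,g,\rho$ at each column by their ranks, scaled into $[0,1)$, with equal values receiving equal ranks. The functions $g_u$ are then 2-crossing, and the functions $f_v$ are 8-crossing.

\subsection{Two tame systems}

We define two systems. In both, the owners are the vertices outside $C$ and the symbols are the disks of~$C$. The following observation supplies the reversed orders.

\begin{observation}\label{obs:chords}
Suppose that each disk $w$ in some subset of $C$ has columns $x_w$ and~$x'_w$, where all $x_w$ lie in one arc and all $x'_w$ lie in the complementary arc. Suppose also that $\rho_w>\rho_{w'}$ at $x_w$ and $x'_w$ for every other disk $w'$ of the subset. Then the columns $x_w$ and the columns $x'_w$ order the disks in opposite cyclic orders.
\end{observation}

Indeed, if two disks occurred in the same order along both arcs, their functions would alternate.

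\subparagraph{The $g$-system.}
An item is a pair $(u,x)$ with $x\in P$ such that some disk hits $u$ at $x$ and at no other column of~$P$. Its owner is~$u$. Among the disks with this property, its symbol is the disk $w$ with the smallest value~$\rho_w(x)$. An owner $y\neq u$ can serve it if $x$ is the only column of $P$ at which $w$ hits~$y$, and $u$ is the winner at $x$ in the $g$-partition of $u$ and~$y$.

\begin{lemma}\label{lem:gtame}
The $g$-system is tame.
\end{lemma}
\begin{proof}
Given a simple set, list the symbols of each owner in column order. Consider a common symbol $w$ of $u$ and $y$ whose items $(u,x_w)$ and $(y,x'_w)$ do not clash. Then $x_w\neq x'_w$, because otherwise the loser at that column could serve the item of the winner. Since the hits are unique, we have $g_u<\rho_w<g_y$ at~$x_w$ and $g_y<\rho_w<g_u$ at~$x'_w$. So the columns $x_w$ and $x'_w$ lie in complementary arcs.

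Another such symbol $w'$ hits neither $u$ at $x_w$ nor $y$ at~$x'_w$. Hence $\rho_w>\rho_{w'}$ at both columns. By Observation~\ref{obs:chords}, we can apply Lemma~\ref{lem:reverse} with the clashing symbols ignored, and this gives~\eqref{eq:tame}.
\end{proof}

\subparagraph{The $f$-system.}
An item is a pair $(v,x)$ with $x\in P$ such that $f_v(x)=\rho_w(x)$ for a disk $w$ that hits $v$ at exactly one column of~$Q$. Its owner is $v$ and its symbol is~$w$. That column of $Q$ is the \emph{contact} of the item, and it lies in the same block as~$x$. An owner $y\neq v$ can serve the item if $w$ hits $y$ at exactly one column of~$Q$, this column lies in the same block, and $v$ is the winner at $x$ in the $f$-partition of $v$ and~$y$. We further require this column to lie in the contact half, as the contact of any item does.

\begin{lemma}\label{lem:ftame}
The $f$-system is tame.
\end{lemma}
\begin{proof}
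Fix a simple set, and put $S:=\sum d_v^2+\sum e_{vy}^2+n^2$. Call a common symbol of $v$ and $y$ \emph{local} if its two items lie in the same block, and let $c^*_{vy}$ be the number of local symbols. We apply Lemma~\ref{lem:reverse} twice.

\emph{Local symbols.} Fix a block~$B$. For each owner, list the symbols of its items in $B$ in column order, and let $c^B_{vy}$ count the common symbols of these lists. Consider a common symbol $w$ whose items $(v,x_w)$ and $(y,x'_w)$ do not clash. Then $y$ is the winner at $x_w$ and $v$ is the winner at~$x'_w$. By Lemma~\ref{lem:fpartition}, the block is special for $v$ and~$y$, and the columns $x_w$ and $x'_w$ lie in complementary arcs.

Every other common symbol $w'$ takes part in the maxima defining $f_v$ and $f_y$ on~$B$. So $\rho_w>\rho_{w'}$ at $x_w$ and~$x'_w$, and Observation~\ref{obs:chords} applies. We use Lemma~\ref{lem:reverse} with the clashing symbols ignored, and sum over all blocks. Each pair has at most two special blocks, so $\sum_B\sum_{v\neq y}(c^B_{vy})^2=\tO(S)$. Moreover, $c^*_{vy}$ is at most $e_{vy}$ plus the values $c^B_{vy}$ of the special blocks. Hence
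\begin{equation}\label{eq:local}
\sum_{v\neq y}(c^*_{vy})^2=\tO(S).
\end{equation}

\emph{Non-local symbols.} Now list all symbols of each owner in the order of their contacts, breaking ties by the columns of the items. We claim that the non-local common symbols of $v$ and $y$ occur in opposite cyclic orders. For such a symbol~$w$, let $q_w$ and $q'_w$ be its contacts for $v$ and~$y$. They differ, so $g_v<g_y$ at $q_w$ and $g_y<g_v$ at~$q'_w$. Thus the contacts of $v$ and those of $y$ lie in complementary arcs.

Suppose that $w$ precedes $w'$ along both arcs. Then $q_w,q_{w'},q'_w,q'_{w'}$ occur in this cyclic order, where the first two or the last two may coincide. If $q_w\neq q_{w'}$, then uniqueness of the hits gives $\rho_w>\rho_{w'}$ at $q_w$ and $\rho_w<\rho_{w'}$ at~$q_{w'}$. If $q_w=q_{w'}$, then we replace these two contacts by the columns $x_w<x_{w'}$ of the two items of~$v$, where the same inequalities hold by the definition of~$f_v$. The replacement stays inside one block. That block contains neither $q'_w$ nor~$q'_{w'}$, since both symbols are non-local, so the cyclic order is preserved.

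Treat the contacts of $y$ in the same way. We obtain four columns at which $\rho_w$ and $\rho_{w'}$ alternate. This contradiction proves the claim. Lemma~\ref{lem:reverse} with the local symbols ignored, together with~\eqref{eq:local}, now gives $\sum c_{vy}^2=\tO(S)$.
\end{proof}

By Lemma~\ref{lem:cover}, both systems have covers of size $\tO(n\sqrt m)$.

\subsection{From references to relays}

A vertex may have many references that are valid at the same column, and a query cannot follow all of them. The next lemma routes them through a few intermediate functions. A \emph{pointer} is a triple $(h,y,J)$, where $J$ is an interval on which $h\geq y$.

\begin{lemma}\label{lem:links}
Let $\F$ be a $t$-crossing family with values in $[0,1)$. Given $M$ pointers in~$\F$, there are $O(Mn^\eta)$ new pointers in~$\F$, called \emph{up-links} and \emph{down-links}, such that
\begin{enumerate}[(i)]
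\item for each given pointer $(h,y,J)$ and each $x\in J$, there are an up-link $(h,z,I)$ and a down-link $(z,y,I)$ with $x\in I$;
\item for each $h\in\F$ and each column~$x$, only $\tO(1)$ up-links $(h,\cdot,I)$ and $\tO(1)$ down-links $(\cdot,h,I)$ have $x\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k:=3t+1$. Build a balanced tree of constant degree $s$ on the columns, and apply Lemma~\ref{lem:hubs} to every set of $k$ siblings. Also apply it to each leaf on its own, with $t=0$.

We process a pointer $(h,y,J)$ starting at the root. At an internal node, as long as $k$ untreated children lie inside~$J$, Lemma~\ref{lem:hubs} gives one of them, say~$I$, and a function $z$ with $\mu_I(h,z)+\mu_I(z,y)\geq0$. Neither term is positive, so $h\geq z\geq y$ on~$I$. We create the two links and regard $I$ as treated. We then recurse into the untreated children that meet~$J$. At most $k-1$ of them lie inside~$J$, and at most two others meet it. At a leaf, the lists of that leaf give the two links. This proves~(i).

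Each pointer creates $O(s(k+1)^{O(1+\log_sn)})$ links, which is $O(n^\eta)$ when $s$ is large enough. A column lies in $O(\log n)$ nodes. At each node, the links of $h$ use only functions $z$ from constantly many lists~$Z(h)$. After removing duplicate links, this proves~(ii).
\end{proof}

From now on we restrict all functions to the columns in~$P$. In each system, a reference $(u,y)$ gives one pointer for every interval of their partition on which $u$ wins. A reference $(u,u)$ gives a pointer on all columns. We apply Lemma~\ref{lem:links} to each system, reversing the order of the values in the $g$-system. This produces $N=\tO(n^{1+\eta}\sqrt m)$ links, and we take $N$ to bound the number of marks as well. Each pair $(z,I)$ occurring in these links is a \emph{relay}. It collects the marks of the owners $y$ with a down-link $(z,y,I)$, as follows.

\subparagraph{Relays of the $g$-system.}
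A mark $(y,w)$ determines the unique column of $P$ at which $w$ hits~$y$. The \emph{sites} of the relay are the columns in $I$ determined by its collected marks. The function of the relay is $g_z$ on~$I$, and each site stores its direction and the real value of~$g_z$. By Lemma~\ref{lem:links}(ii), there are $\tO(N)$ sites in total.

\subparagraph{Relays of the $f$-system.}
A mark $(y,w)$ stands for the function $\rho_w$ on the output half of the block in which $w$ hits $y$ at a column of~$Q$. This function is at most~$f_y$. The function of the relay is the upper envelope on $I$ of its collected marks, with value $-1$ where no mark is defined.

These envelopes have $\tO(N)$ pieces in total. Indeed, applying Fact~\ref{fact:ds} in each block shows that any $j\geq1$ marks have an envelope with $O(j)$ pieces. From each~$y$, the relay needs only the marks that appear within $I$ on the envelope of the marks of~$y$. Their number is at most one plus the number of breakpoints of that envelope in~$I$. By Lemma~\ref{lem:links}(ii), each breakpoint is counted $\tO(1)$ times.

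\begin{observation}\label{obs:relays}
Consider the relays to which a vertex has up-links.
\begin{enumerate}[(i)]
\item In the $g$-system, each relay of $u$ is at least $g_u$ on its interval. For every item $(u,x)$ with symbol~$w$, one of these relays has $x$ as a site and has value less than $\rho_w(x)$ there.
\item In the $f$-system, each relay of $v$ is at most $f_v$ on its interval. For every item $(v,x)$, one of these relays has value $f_v(x)$ at~$x$.
\end{enumerate}
\end{observation}
\begin{proof}
The first statement of each part follows from the inequalities defining the links. For the second, let $y$ serve the item in the cover, and take the relay $(z,I)$ given by Lemma~\ref{lem:links}(i). It collects the mark $(y,w)$, where $w$ is the symbol of the item. In~(i) we have $g_z(x)\leq g_y(x)<\rho_w(x)$. In~(ii) the mark itself has value $\rho_w(x)=f_v(x)$.
\end{proof}

\subsection{The search structure}

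The \emph{lower objects} are the vertices $v\notin C$ with their functions~$f_v$, and the relays of the $f$-system. The \emph{upper objects} are the vertices $u\notin C$ with their functions~$g_u$, and the relays of the $g$-system. We identify objects with their functions, and a disk $w\in C$ with~$\rho_w$. A \emph{witness} for a lower object or disk $a$ and an upper object $b$ is a column at which $a>b$.

Let $T$ be a balanced tree of degree $\Delta:=\lceil n^\eta\rceil$ on~$P$. It has constant depth. Its nodes are ranges of column indices, so we need not store the tree itself. We call an object \emph{active} at a node $\nu$ in the following cases.
\begin{itemize}
\item A vertex is active if the interval of one of its up-links meets $\nu$ but does not contain it.
\item A lower relay is active if $\nu$ lies in its interval but not in a single piece of its envelope.
\item An upper relay is active if $\nu$ lies in its interval and contains one of its sites.
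\end{itemize}
There are $\tO(N)$ pairs of a node and an active object. For each vertex, we also store its up-links in every elementary interval between their endpoints, which takes $\tO(N)$ storage in total.

\begin{lemma}\label{lem:descend}
With $\tO(N\Delta^{18})$ storage we can do the following in $\tO(1)$ time. Let $\nu$ be an internal node, let $b$ be an upper object active at~$\nu$, and let $a$ be a lower object active at $\nu$ or a disk of~$C$. We return $O(1)$ children of~$\nu$. If $a$ and $b$ have exactly one witness in~$\nu$, then it lies in a returned child.
\end{lemma}
\begin{proof}
For active lower objects, apply Lemma~\ref{lem:elimination} with $t=2$ to the objects active at~$\nu$. With ranks in $[0,1)$, the function $\lfloor b-a\rfloor$ equals $-1$ at witnesses and $0$ elsewhere.

For disks, we use the groups from the proof of that lemma with a different way of discarding them. Fix an active $b$ and six disjoint groups. Each group spans a range of directions, and any two functions $\rho_w$ are comparable on at least four of these ranges. Consider the disks that have witnesses with $b$ in at most one of the six groups. The proof of Lemma~\ref{lem:domination} gives $O(\log n)$ such disks $y$ with the property that every such disk $w$ satisfies $\rho_w\leq\rho_y$ on two of the ranges, for one of the chosen~$y$. We store the chosen disks, the ranges, and the groups in which each chosen disk has no witness.

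Given the disk~$a$, we look for a stored $y$ and a group in which $y$ has no witness and on whose range $\rho_a\leq\rho_y$. Each test involves two circles and takes constant time. Such a group can be discarded, and it exists if $a$ and $b$ have only one witness in~$\nu$. If it does not exist, we discard any group.
\end{proof}

The procedure $\textsc{Search}(a,b,\nu)$ applies the first of the following rules that fits.
\begin{enumerate}
\item If $a$ or $b$ is an inactive vertex, then replace it, in separate recursive calls, by each relay to which it has an up-link whose interval contains~$\nu$.
\item If $b$ is an inactive relay, then stop.
\item If $a$ is an inactive relay, then recurse with the disk that forms its envelope on~$\nu$, or stop if there is none.
\item If $\nu$ is a leaf, then $a$ is a disk and $\nu$ is a site of~$b$. Report success if it is a witness.
\item Otherwise, recurse into the children returned by Lemma~\ref{lem:descend}.
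\end{enumerate}
Along any branch, Rule~1 is used at most twice, and it makes $\tO(1)$ calls. Rule~5 is used a constant number of times, and it makes $O(1)$ calls. Stored records are found by binary search. Hence a search from the root takes $\tO(1)$ time.

\subsection{Proof of Theorem~\ref{thm:clique}}\label{sec:finish}

\subparagraph{Choosing the configurations.}
A set \emph{isolates} another set if they have exactly one common element. Let $S$ be a nonempty set of columns. Sampling with a probability $2^{-i}$ for which $1/4<2^{-i}|S|\leq1/2$ isolates $S$ with probability at least~$1/8$. Thus any $n^{O(1)}$ nonempty sets are each isolated by one of $O(\log^2n)$ suitable samples.

We choose samples $P\subseteq X_1$ in this way for the nonempty sets
\[
S_{uv}:=\{x\in X_1:\text{some disk of $A_v$ hits $u$ at $x$}\},
\]
where $u\notin C$. We choose samples $Q\subseteq X_2$ for the sets $\{x\in X_2:\text{$w$ hits $v$ at $x$}\}$, where $v\notin C$ and $w\in A_v$. We build the search structure for all $O(\log^5n)$ configurations that use these samples. The storage is $\tO(N\Delta^{18})=\tO(n^{1+19\eta}\sqrt m)$.

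\subparagraph{The query.}
If $u,v\in C$, then $A_u$ and $A_v$ intersect exactly when $u=v$. Otherwise, assume that $u\notin C$. In each configuration we search from the root with $b:=g_u$. We take $a:=f_v$ if $v\notin C$, and $a:=\rho_v$ if $v\in C$. We answer that $A_u\cap A_v\neq\emptyset$ if some search succeeds. This takes $\tO(1)$ time.

\subparagraph{Correctness.}
By Observation~\ref{obs:relays}, a replacement never increases $a$ or decreases $b$ on the current node. So every witness of the current pair is a witness of the initial pair. In particular, success implies that some disk of $A_v$ hits~$u$.

Conversely, suppose that $A_u\cap A_v\neq\emptyset$. Choose $P$ with $P\cap S_{uv}=\{x\}$, and let $w\in A_v$ maximise~$\rho_w(x)$. Then $w$ hits $u$ at $x$ and at no other column of~$P$. So $(u,x)$ is an item of the $g$-system, and its symbol has value at most $\rho_w(x)$ at~$x$.

If $v\in C$, then $w=v$ and we take any configuration with this~$P$. Otherwise, choose $Q$ so that $w$ hits $v$ at exactly one column $q\in Q$. Since $X_1$ and $X_2$ are disjoint, $q\neq x$. Choose the depth and side for which $q$ and $x$ lie in the contact half and the output half of one block. Then $f_v(x)=\rho_w(x)$, so $(v,x)$ is an item of the $f$-system.

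In both cases, $x$ is the only witness of the initial pair in~$P$. Follow the branch that, in Rule~1, takes the relays given by Observation~\ref{obs:relays} for these items. Their intervals contain~$x$, so they contain the current node whenever the vertex is inactive. On this branch we always have $a(x)=\rho_w(x)>b(x)$. If $b$ is a relay, then $x$ is one of its sites, so $b$ stays active. Thus Rules~2 and~3 do not stop the branch. Since $x$ remains the only witness, Rule~5 keeps the child containing it. The branch reaches the leaf $x$ and reports success. \qed

\section{AI Statement}

An AI system developed the results and wrote this paper.

\begin{thebibliography}{99}
\small

\bibitem{AAEKS} P.~K. Agarwal, B.~Aronov, E.~Ezra, M.~J. Katz, and M.~Sharir. Intersection queries for flat semi-algebraic objects in three dimensions and related problems. arXiv:2203.10241, 2022.

\bibitem{Bae} S.~W. Bae et al. Diameter computation and distance oracles for disk graphs via farthest-color Voronoi diagrams. arXiv:2612.38600, 2026.

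\bibitem{BBKMZ} M.~de Berg, H.~L. Bodlaender, S.~Kisfaludi-Bak, D.~Marx, and T.~C. van der Zanden. A framework for exponential-time-hypothesis-tight algorithms and lower bounds in geometric intersection graphs. \emph{SIAM J. Comput.}, 49, 2020.

\bibitem{BGW} M.~de Berg, J.~Gudmundsson, and S.~Wong. A well-separated pair decomposition of linear size for unit-disk graphs. arXiv:2611.24295, 2026.

\bibitem{BJL} M.~de Berg, B.~M.~P. Jansen, and J.~S.~K. Lamme. Single-source shortest paths and almost exact diameter in pseudodisk graphs. arXiv:2604.23171, 2026.

\bibitem{CCGKLZ} T.~M. Chan, H.-C. Chang, J.~Gao, S.~Kisfaludi-Bak, H.~Le, and D.~W. Zheng. Truly subquadratic time algorithms for diameter and related problems in graphs of bounded VC-dimension. In \emph{FOCS}, 2025. arXiv:2510.16346.

\bibitem{CGL} H.-C. Chang, J.~Gao, and H.~Le. Computing diameter+1 in truly subquadratic time for unit-disk graphs. arXiv:2401.12881, 2024.

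\bibitem{CGMW} P.~Charalampopoulos, P.~Gawrychowski, S.~Mozes, and O.~Weimann. Almost optimal distance oracles for planar graphs. In \emph{STOC}, 2019.

\bibitem{CHKZ} E.~Cohen, E.~Halperin, H.~Kaplan, and U.~Zwick. Reachability and distance queries via 2-hop labels. \emph{SIAM J. Comput.}, 32, 2003.

\bibitem{CDW} V.~Cohen-Addad, S.~Dahlgaard, and C.~Wulff-Nilsen. Fast and compact exact distance oracle for planar graphs. In \emph{FOCS}, 2017.

\bibitem{FKLL} A.~Filtser, N.~Karol, H.~Le, and F.~Lehner. Induced-minor-free graphs admit a star-based separator of size $\tO(\sqrt n)$. arXiv:2611.11513, 2026.

\bibitem{Gao} J.~Gao. A linear-size well-separated pair decomposition for unit disk graphs. arXiv:2611.22049, 2026.

\bibitem{GZ} J.~Gao and L.~Zhang. Well-separated pair decomposition for the unit-disk graph metric and its applications. \emph{SIAM J. Comput.}, 35, 2005.

\bibitem{GMWW} P.~Gawrychowski, S.~Mozes, O.~Weimann, and C.~Wulff-Nilsen. Better tradeoffs for exact distance oracles in planar graphs. In \emph{SODA}, 2018.

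\bibitem{HP} S.~Har-Peled. A simple proof of the existence of a planar separator. arXiv:1105.0103, 2011.

\bibitem{KLMZ} D.~M. Kane, S.~Lovett, S.~Moran, and J.~Zhang. Active classification with comparison queries. In \emph{FOCS}, 2017.

\bibitem{MT} A.~Marcus and G.~Tardos. Intersection reverse sequences and geometric applications. \emph{J. Combin. Theory Ser. A}, 113, 2006.

\bibitem{SA} M.~Sharir and P.~K. Agarwal. \emph{Davenport--Schinzel Sequences and Their Geometric Applications}. Cambridge University Press, 1995.

\bibitem{VV} L.~G. Valiant and V.~V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.}, 47, 1986.

\end{thebibliography}
\end{document}
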